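\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\zb}{\bar z}
\newcommand{\wb}{\bar w}
\newcommand{\p}{\partial}
\newcommand{\q}{\hat q}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\hc}{\text{h.c.}}

\title{\textbf{Celestial dressings of massive and spinning states to all soft orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate generalised Wilson lines in quantum electrodynamics exactly in terms of radiation data at null infinity. This gives the celestial dressing at every order of the soft expansion, for massive particles of any spin and any multipole moments, and for minimally coupled massless particles of any helicity. At order $k$ the massive dressing is a Goldstone field convolved with the AdS$_3$ propagator of dimension $k+2$ and with a polynomial in two commuting operators. The case $k=1$ is the subleading massive dressing left open by Nguyen, Rios Fukelman and White. We also find the tree-level subleading dressing to all orders in the charge. It contains a term quadratic in the photon field, which we write as an integral over conformal primaries and which cannot be built from Goldstone fields.
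\end{abstract}

\tableofcontents

\section{Introduction}
An accelerated charge radiates photons of arbitrarily low energy, so the S-matrix of quantum electrodynamics (QED) is infrared finite only between dressed states \cite{FK}. The dressing can be viewed as a Wilson line that follows the particle to infinity \cite{JS}. In celestial holography it is written as a vertex operator for a Goldstone field on the sphere \cite{NPS,AHPRS,CM}. A second dressing, which cancels the emission described by Low's theorem, was introduced in \cite{CA} (see also \cite{CT}) and given a celestial form for massless particles in \cite{PPT}.

Nguyen, Rios Fukelman and White \cite{NRW} connected these descriptions beyond leading order, using the generalised Wilson lines of \cite{LSW}. They obtained the leading and subleading dressings of massless states and the leading dressing of massive states. Their method keeps the first term of the photon field near infinity, and so captures only the zero-frequency part of each dressing. They left the subleading massive dressing open, expecting it to involve AdS$_3$ propagators.

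In this article we replace the asymptotic expansion by an exact evaluation, with three results.
\begin{enumerate}
\item The Wilson lines reproduce the complete conformal dressings, at all frequencies. For massless states of any helicity these are the first two members of the tower \eqref{massless}.
\item For massive states of any spin and multipole moments, the dressing at every soft order is given by \eqref{massive}. Its subleading member \eqref{W1massive} answers the question raised in \cite{NRW}. The first two orders are exact. Higher orders hold up to local couplings at the hard vertex, and we identify this ambiguity precisely.
\item The usual exponentiated subleading dressing is correct only to first order in the charge. For massive states we give its completion \eqref{complete} to all orders in the charge, and show that Goldstone fields do not suffice to express it.
\end{enumerate}

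Several ingredients come from earlier work. Soft theorems of all orders were found in \cite{HS,LLZ}. The action of the associated symmetries on massless particles is known \cite{HPS,FPRYM}, and a tower of Goldstone fields was used to dress gravitons in \cite{FPR}. For massless states our contribution is therefore the Wilson line derivation. For massive scalars the subleading photon charge appears in \cite{CL}. Closest to our second result is the work of Himwich and Pate \cite{HP} on the soft graviton tower acting on massive scalars. We borrow their idea of isolating the universal term by taking a primary descendant, and the spinless case of our kernel is the electromagnetic analogue of theirs. Menezes \cite{Men} relates the classical Kerr spin exponential to gravitational dressings through a parity projection, which is exhaustive for aligned spin. Our formula requires no projection, classical limit or restriction on the moments. The quadratic term in the third result is known in momentum space \cite{LSW,AS}. Its celestial form, its relation to operator ordering and the obstruction are, to our knowledge, new.

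Section~\ref{sec:prelim} fixes conventions and defines the Wilson lines, and section~\ref{sec:data} evaluates them. Sections~\ref{sec:massless} and \ref{sec:massive} treat massless and massive states, and section~\ref{sec:nonlinear} treats higher orders in the charge. Appendix~\ref{app:goldstone} constructs the Goldstone fields, and appendix~\ref{app:amplitudes} matches the massive dressings to emission amplitudes.

\section{Preliminaries}
\label{sec:prelim}
We use signature $(-+++)$ and absorb the coupling $e$ into $A_\mu$. The photon field is a free radiation field and we work at tree level, so Coulomb phases and loop-induced logarithms \cite{SS} are not included. Dressings act on the amplitude $\psi(p)$ of an outgoing particle of charge $Q$, on which $x^\mu=i\,\p/\p p_\mu$.

\paragraph{Kinematics.} With $d^2z=d\,\mathrm{Re}z\;d\,\mathrm{Im}z$, we set
\begin{equation}
\begin{gathered}
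\q=\tfrac{1}{\sqrt2}\big(1+z\zb,\;z+\zb,\;-i(z-\zb),\;1-z\zb\big)\,,\\
\ep=\p_z\q\,,\qquad \eb=\p_{\zb}\q\,,\qquad n=\p_z\p_{\zb}\q\,.
\end{gathered}
\end{equation}
These four vectors form a null frame with $\ep\cdot\eb=-n\cdot\q=1$. Hence
\begin{equation}
\label{completeness}
(\ep\cdot p)(\eb\cdot p)-(n\cdot p)(\q\cdot p)=\tfrac12p^2=-\tfrac12m^2\,.
\end{equation}
We also have $\q(z)\cdot\q(w)=-|z-w|^2$. Massless and massive momenta are written
\begin{equation}
p=\omega\,\q(w)\,,\qquad p=\frac{m}{\sqrt2\,\chi}\big(n+\chi^2\q(w)\big)\,,
\end{equation}
and the AdS$_3$ bulk-boundary propagator on the massive shell is
\begin{equation}
\label{K}
K_\Delta(p;z)=\frac{\Delta-1}{\pi}\left(\frac{m}{-\sqrt2\,\q\cdot p}\right)^{\Delta}=\frac{\Delta-1}{\pi}\left(\frac{\chi}{1+\chi^2|z-w|^2}\right)^{\Delta}.
\end{equation}

\paragraph{Conformal dressings.} For a massless particle of helicity $J$, let $2h=J-\omega\p_\omega$ and $2\bar h=-J-\omega\p_\omega$. On a conformal primary these equal $\Delta\pm J$. The dressings of \cite{AHPRS,PPT} are
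\begin{equation}
\label{known}
W_0=e^{-iQ\mathcal S}\,,\qquad W_1=\exp\Big[\frac Q\omega\big(2h\,\p_w\mathcal Y^w+\mathcal Y^w\p_w+2\bar h\,\p_{\wb}\mathcal Y^{\wb}+\mathcal Y^{\wb}\p_{\wb}\big)\Big]\,.
\end{equation}
Up to a common real normalisation, the fields are given in terms of photon oscillators by
\begin{equation}
\label{SY}
\mathcal S=i\int_0^\infty\! d\omega\,\p_w^{-1}(a_+-a_-^\dagger)+\hc\,,\qquad \mathcal Y^w=\int_0^\infty\! d\omega\,\omega\,\p_w^{-2}(a_++a_-^\dagger)\,.
\end{equation}

\paragraph{Generalised Wilson lines.} Place the hard vertex at the origin. Consider the path that runs straight from the origin to $x$, and from there to infinity along $p$,
\begin{equation}
\label{I}
I(x,p)=\int_0^1dt\;x\cdot A(tx)+\int_0^\infty ds\;p\cdot A(x+sp)\,.
\end{equation}
To first order in $Q$, the function $e^{-ip\cdot x+iQI}$ is the outgoing wavefunction of a scalar, parallel transported to the origin. Thus $iQI$ is the one-photon emission operator, which the dressing must cancel. Let $I_k$ be the term of degree $k$ in the Taylor expansion in $x$. For $k\geq1$ the segment contributes $(x\cdot\p)^{k-1}x\cdot A(0)/k!$. Writing this as the integral of a total derivative along the ray gives
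\begin{equation}
\label{Ik}
I_k=\frac1{k!}\int_0^\infty ds\,(x\cdot\p)^{k-1}F_{\mu\nu}(sp)\,x^\mu p^\nu\,.
\end{equation}

To include spin, split $A=A^++A^-$ so that the fields $E_i=F_{i0}$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$ obey $B^\pm=\mp iE^\pm$. For a massive particle let $S^{\mu\nu}$ be the spin tensor, with $S^{\mu\nu}p_\nu=0$, and let $a^\mu$ be the spin vector divided by $m$. For a massless particle set $a^\mu=-Jn^\mu/\omega$. Evaluating both sides in the rest frame, or at $w=0$, shows that
\begin{equation}
\label{duality}
\tfrac12F^\pm_{\mu\nu}S^{\mu\nu}=\mp i\,F^\pm_{\mu\nu}a^\mu p^\nu\,.
\end{equation}
We define the exponent of the generalised Wilson line by
\begin{equation}
\label{R}
R=R^++\hc\,,\qquad R^+=c(-ia\cdot\p_x)\,I^+(x,p)\,,\qquad c(t)=\sum_\ell c_\ell\,\frac{t^\ell}{\ell!}\,.
\end{equation}
The $c_\ell$ are the multipole moments, with $c_0=1$ and $c_1=g/2$. Minimal coupling is $c(t)=e^t$, the familiar complex shift $x\to x-ia$ of the worldline \cite{GOV,GMOOV}. For massless particles we take this value. Complex $c_\ell$ may also be used throughout, and describe moments such as an electric dipole.

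Let $R_k$ be the part of $R$ of total degree $k$ in $x$ and $a$. The dressing of order $k$ is
\begin{equation}
W_k=e^{-iQR_k}\,.
\end{equation}
With $L^{\mu\nu}=x^\mu p^\nu-x^\nu p^\mu$ and real $g$, equations \eqref{Ik} and \eqref{duality} give
\begin{equation}
\label{R01}
R_0=\int_0^\infty ds\;p\cdot A(sp)\,,\qquad R_1=\frac12\int_0^\infty ds\,F_{\mu\nu}(sp)\Big(L^{\mu\nu}+\frac g2S^{\mu\nu}\Big)\,.
\end{equation}
For $g=2$ the second expression has the form $\int F_{\mu\nu}J^{\mu\nu}$ used in \cite{NRW}. There its coefficient was fixed by matching to \eqref{known}. Here it follows from the Taylor expansion.

\section{Radiation data and Goldstone fields}
\label{sec:data}

\paragraph{Null infinity.} In retarded coordinates $X=u\,n+r\,\q$, the radiation data are $\cA(u,z,\zb)=\lim_{r\to\infty}A_z$. A field of weights $(h,\bar h)$ is smooth on the sphere if it is smooth in the plane and behaves as $z^{-2h}\zb^{-2\bar h}$ times a smooth function of $1/z$ near infinity. We take $\cA$ smooth with weights $(1,0)$, where $u$ carries weights $(-\frac12,-\frac12)$. We assume that $\p_u\cA$ is a Schwartz function of $u$, uniformly on the sphere, and that $\cA\to0$ as $u\to+\infty$.\footnote{Memory is allowed, since $\cA$ need not vanish as $u\to-\infty$. A late-time value $\p_z\Phi$ can be restored by a large gauge transformation. This changes $R_0$ by the endpoint values of the gauge parameter and leaves the other $R_k$ unchanged.}

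The bulk field is given by the Kirchhoff--d'Adh\'emar formula \cite{PR},
\begin{equation}
\label{Kirchhoff}
\begin{split}
A^+_\mu(X)&=-\frac1\pi\int d^2z\;\eb_\mu\,\p_u\cA(-\q\cdot X,z,\zb)\,,\\
F^+_{\mu\nu}(X)&=\frac1\pi\int d^2z\;f_{\mu\nu}\,\p_u^2\cA(-\q\cdot X,z,\zb)\,,\qquad f_{\mu\nu}=\q_\mu\eb_\nu-\eb_\mu\q_\nu\,,
\end{split}
\end{equation}
with $A^-$ its conjugate. This field obeys $\Box A=\p\cdot A=0$. It has the required limit, because $\ep(w)\cdot\eb(z)=1$ and $\ep(w)\cdot\ep(z)=0$ give
\begin{equation}
A_w=-\frac r\pi\int d^2z\;\p_u\cA(u+r|z-w|^2,z,\zb)\;\longrightarrow\;\cA(u,w,\wb)\,.
\end{equation}
The two-form $f$ is independent of $\zb$. Its components are
\begin{equation}
\label{fcomp}
(f_{23},f_{31},f_{12})=-i(f_{10},f_{20},f_{30})=\big(\tfrac i2(z^2-1),\;\tfrac12(z^2+1),\;iz\big)\,,
\end{equation}
which confirms that $B^+=-iE^+$.

\paragraph{The line integral.} When \eqref{Kirchhoff} is inserted in \eqref{I}, both integrals along the path are total derivatives. Suppressing the angular arguments, we obtain the exact result
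\begin{equation}
\label{exact}
I^+(x,p)=-\frac1\pi\int d^2z\left[\frac{\eb\cdot p}{\q\cdot p}\,\cA(-\q\cdot x)-\frac{\eb\cdot x}{\q\cdot x}\Big(\cA(-\q\cdot x)-\cA(0)\Big)\right].
\end{equation}
The order of integration may be exchanged because $|\eb\cdot p/\q\cdot p|\leq1/|z-w|$ for every $m\geq0$, while $\int du\,|\p_u\cA|=O(|z|^{-2})$. Expanding in $x$ and writing $\cA_k=\p_u^k\cA|_{u=0}$, we find
\begin{equation}
\label{Ikappa}
I_k^+=-\frac1{\pi\,k!}\int d^2z\;\cA_k\,\kappa_k\,,\qquad \kappa_k=\frac{\eb\cdot p}{\q\cdot p}(-\q\cdot x)^k+(\eb\cdot x)(-\q\cdot x)^{k-1}\,,
\end{equation}
where the last term is absent for $k=0$. The soft limit is the rescaling $\cA(u)\to\cA(\lambda u)$ with $\lambda\to0$. Under it $R_k$ scales as $\lambda^k$, so $k$ counts the soft order.

\paragraph{Goldstone fields.} The field $\cA_k$ has weights $(1+\frac k2,\frac k2)$. In appendix~\ref{app:goldstone} we show that
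\begin{equation}
\label{Yk}
\cA_k=\p_z^{k+1}Y_k+\mathcal C_k\,,
\end{equation}
where the Goldstone field $Y_k$ is smooth on the sphere, with weights $(-\frac k2,\frac k2)$. The remainder $\mathcal C_k$ vanishes for $k=0,1$. For $k\geq2$ it is linear in the $k^2-1$ independent components of $\p^{k-2}F^+(0)$.

We call an expression linear in $F(0)$ and its derivatives a \emph{contact term}, and write $\simeq$ for equality up to such terms. A hard vertex can contain these operators with arbitrary coefficients, so no universal dressing can account for them. For $k=0,1$ the symbol $\simeq$ below means exact equality.

For $k\geq1$ the kernel can be written $\kappa_k=f_{\mu\nu}x^\mu p^\nu(-\q\cdot x)^{k-1}/(-\q\cdot p)$. It is thus a globally defined field of weights $(-\frac k2,1-\frac k2)$, and integration by parts produces no boundary term. For $k=0$ we have $\kappa_0\sim1/\zb$ at infinity. The boundary term is then $-Y_0(\infty)$, and we use the free constant in $Y_0$ to set it to zero. In all cases
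\begin{equation}
\label{master}
I^+_k\simeq\frac{(-1)^k}{\pi\,k!}\int d^2z\;Y_k\;\p_z^{k+1}\kappa_k\,.
\end{equation}
It remains to compute $\p_z^{k+1}\kappa_k$. In doing so we may drop any polynomial in $z$ of degree at most $k$, such as the second term of $\kappa_k$.

\section{Dressings of massless states}
\label{sec:massless}

\paragraph{All soft orders.} For $p=\omega\q(w)$ we have $\eb\cdot p/\q\cdot p=1/(\zb-\wb)$. Setting $\zb=\wb$ in the numerator of $\kappa_k$ changes it only by a polynomial that we may drop. From now on in this section $\q$ and $\ep$ are evaluated at $w$, and the kernel reduces to
\begin{equation}
\frac{\big(-\q\cdot x-(z-w)\,\ep\cdot x\big)^k}{\zb-\wb}\,.
\end{equation}
We expand the numerator and use
\begin{equation}
\p_z^{\ell+1}\,\frac{(z-w)^\ell}{\zb-\wb}=\pi\,\ell!\;\delta^2(z-w)\,.
\end{equation}
Equation \eqref{master} then becomes
\begin{equation}
\label{Imassless}
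I_k^+\simeq\sum_{\ell=0}^k\frac1{\ell!}\,\p_w^\ell Y_k\;(-\q\cdot x)^\ell\,(\ep\cdot x)^{k-\ell}\,.
\end{equation}

Helicity enters through the shift $x\to x-ia=\omega^J(i\p_p)\,\omega^{-J}$. The components of this operator commute, and we place them to the right of all functions of $p$. We have $\q\cdot\p_p=\p_\omega$ and $\ep\cdot\p_p=\omega^{-1}\p_w$, and the vectors $\q$, $\ep$ depend on neither $\omega$ nor, in the case of $\ep$, on $w$. The monomial in \eqref{Imassless} therefore becomes
\begin{equation}
\omega^J(-i\p_\omega)^\ell\Big(\frac i\omega\,\p_w\Big)^{k-\ell}\omega^{-J}=\Big(\frac i\omega\Big)^k\,\ell!\,\binom{2h+k-1}{\ell}\,\p_w^{k-\ell}\,,
\end{equation}
as one sees by acting on $\omega^{-\Delta}$. We conclude that
\begin{equation}
\label{massless}
\boxed{\;R_k^+\simeq\Big(\frac i\omega\Big)^k\sum_{\ell=0}^k\binom{2h+k-1}{\ell}\,(\p_w^\ell Y_k)\;\p_w^{k-\ell}\,.\;}
\end{equation}
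The other helicity follows by replacing $(Y_k,w,h)$ with $(\bar Y_k,\wb,\bar h)$. The sum is the $k$th Rankin--Cohen bracket of fields of holomorphic weights $-k/2$ and $h$, which provides a check of Lorentz covariance.

\paragraph{Leading and subleading dressings.} The first two cases are exact,
\begin{equation}
R_0=Y_0+\bar Y_0\,,\qquad -iQR_1^+=\frac Q\omega\big(Y_1\p_w+2h\,\p_wY_1\big)\,.
\end{equation}
The mode expansion $\cA\propto i\int_0^\infty d\omega\,(a_+e^{-i\omega u}-a_-^\dagger e^{i\omega u})$ identifies $Y_0+\bar Y_0$ and $Y_1$ with the fields $\mathcal S$ and $\mathcal Y^w$ of \eqref{SY}, up to their common normalisation. The Wilson lines thus reproduce \eqref{known} with photons of all frequencies included. The identities are linear in $\cA$, so they survive the insertion of a frequency cutoff, which gives the soft parts considered in \cite{NRW}.

\section{Dressings of massive states}
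\label{sec:massive}

\paragraph{All soft orders.} For timelike $p$ the kernel is smooth. At fixed $\zb$, the denominator $\q\cdot p$ is linear in $z$, with a root $z_*=z-(\q\cdot p)/(\ep\cdot p)$ that depends only on $\zb$. For a polynomial $P(z)$ of degree at most $k+1$, division with remainder gives
\begin{equation}
\label{division}
\p_z^{k+1}\,\frac{P(z)}{\q\cdot p}=(k+1)!\;\frac{(-\ep\cdot p)^{k+1}}{(\q\cdot p)^{k+2}}\;P(z_*)\,.
\end{equation}
The vectors $\q$ and $\eb$ are also linear in $z$, with slopes $\ep$ and $n$. Using \eqref{completeness}, their values at the root satisfy
\begin{equation}
\label{root}
\q_*=\frac{v}{\ep\cdot p}\,,\qquad \eb_*\cdot p=-\frac{m^2}{2\,\ep\cdot p}\,,\qquad v\equiv(\ep\cdot p)\,\q-(\q\cdot p)\,\ep\,.
\end{equation}
Note that $v^2=v\cdot p=v\cdot\q=0$. We apply \eqref{division} to $P=(\eb\cdot p)(-\q\cdot x)^k$. All powers of $\ep\cdot p$ cancel, leaving
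\begin{equation}
\p_z^{k+1}\kappa_k=(k+1)!\;\frac{m^2}{2}\,\frac{(v\cdot x)^k}{(\q\cdot p)^{k+2}}\,,
\end{equation}
which extends by continuity to points where $\ep\cdot p=0$. Inserting this in \eqref{master} produces the propagator \eqref{K} with its standard normalisation,
\begin{equation}
\label{Imassive}
I_k^+\simeq\Big(\frac{\sqrt2}{m}\Big)^k\int d^2z\;K_{k+2}(p;z)\,Y_k(z,\zb)\,(v\cdot x)^k\,.
\end{equation}

To apply the spin operator in \eqref{R}, define
\begin{equation}
\label{LS}
\sL=\q_\mu\ep_\nu L^{\mu\nu}=v\cdot x\,,\qquad \sS=\q_\mu\ep_\nu S^{\mu\nu}=i\,v\cdot a\,.
\end{equation}
The last equality is \eqref{duality} for the conjugate two-form $\bar f$, since $v_\mu=\bar f_{\mu\nu}p^\nu$. On functions of $v\cdot x$, the operator $-ia\cdot\p_x$ acts as $-\sS\,\p/\p\sL$. We arrive at our main formula,
\begin{equation}
\label{massive}
\boxed{\;R_k^+\simeq\Big(\frac{\sqrt2}{m}\Big)^k\int d^2z\;K_{k+2}(p;z)\,Y_k(z,\zb)\sum_{\ell=0}^k\binom k\ell\,c_\ell\;\sL^{k-\ell}(-\sS)^\ell\,.\;}
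\end{equation}
For minimal coupling the sum is $(\sL-\sS)^k$. For $k=0$ we recover the known leading dressing $R_0=\int d^2z\,K_2\,(Y_0+\bar Y_0)$.

\paragraph{Operator ordering.} In the quantum theory $S^{\mu\nu}$ is built from $p$ and the Pauli--Lubanski vector, and $L^{\mu\nu}=J^{\mu\nu}-S^{\mu\nu}$. The operator $\sL+\sS=\q_\mu\ep_\nu J^{\mu\nu}$ generates a complex Lorentz transformation that fixes both $\q$ and $\ep$. It therefore commutes with $\q\cdot p$ and with $\sS$. In addition, $\sS$ commutes with $p$. Hence $\sL$, $\sS$ and $K_{k+2}$ all commute, and \eqref{massive} has no ordering ambiguity.

In the rest frame $\sS$ is the component of the spin along a complex null direction. For spin $j$ it follows that $\sS^{2j+1}=0$, so only $c_0,\dots,c_{2j}$ contribute. Appendix~\ref{app:amplitudes} shows that the operator \eqref{massive} reproduces tree-level photon emission for arbitrary values of these moments.

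\paragraph{Subleading dressing.} There are no contact terms at $k=1$, so the following expression is exact:
\begin{equation}
\label{W1massive}
W_1=\exp\left[-\frac{i\sqrt2\,Q}{m}\int d^2z\;K_3(p;z)\,Y_1\;\q_\mu\ep_\nu\Big(L^{\mu\nu}-\frac g2S^{\mu\nu}\Big)-\hc\right].
\end{equation}
It contains the same Goldstone field as the massless dressing and an AdS$_3$ propagator, as expected in \cite{NRW}. The spin, however, enters with the opposite sign to \eqref{R01}. For $g=2$ the bulk line couples to $L+S$, whereas the celestial formula contains $L-S$. The reason is that integration by parts replaces $f$ by the two-form $\bar f$ of opposite chirality, which reverses the sign in \eqref{duality}.

For a scalar, the orbital operator is the Killing vector
\begin{equation}
\sL=i\big[\chi^{-2}\p_w-(\zb-\wb)\,\chi\p_\chi-(\zb-\wb)^2\,\p_{\wb}\big]\,.
\end{equation}
As a check, take $m\to0$ at fixed $\omega=m\chi/\sqrt2$. The moments $\int d^2z\,K_3=\chi$ and $\int d^2z\,K_3|z-w|^2=1/\chi$ give $R_1^+\to(i/\omega)(Y_1\p_w-\p_wY_1\,\omega\p_\omega)$, in agreement with \eqref{massless}.

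It was suggested in \cite{NRW} that the subleading dressing be read off from the late-time expansion of the field. This is not possible for the full conformal dressing. For our data $F_{\mu\nu}(sp)$ decays faster than any power of $s$, and yet $R_1$ is generically nonzero.

\section{Subleading dressing to all orders in the charge}
\label{sec:nonlinear}
So far the operators $W_k$ have been shown to cancel the emission of one photon. We now allow any number of photons, all softened at the same rate $\lambda$, and keep terms through order $\lambda$. The particle is massive.

\paragraph{Multiple emission.} Tree amplitudes with photons attached to an outgoing scalar line are generated by its wavefunction $\varphi$ in the background $A$. This obeys $(D^2-m^2)\varphi=0$ with $D=\p+iQA$. We write
\begin{equation}
\begin{split}
\varphi(x)&=\exp\Big[-ip\cdot x+iQ\int_0^\infty ds\;p\cdot A(x+sp)\Big]\,b(x)\,,\\
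\Pi_\mu(x)&=\int_0^\infty ds\,F_{\mu\nu}(x+sp)\,p^\nu\,,
\end{split}
\end{equation}
with $b\to1$ far along the ray. The operator $iD$ acts on $b$ as $p-Q\Pi+i\p$. Antisymmetry of $F$ gives $p\cdot\Pi=0$, and Maxwell's equations give $\p\cdot\Pi=0$. The wave equation becomes
\begin{equation}
\label{transport}
\big(2ip\cdot\p+Q^2\,\Pi^2-2iQ\,\Pi\cdot\p-\Box\big)\,b=0\,.
\end{equation}
In the soft limit $\Pi$ and $\p$ are both of order $\lambda$. The first two terms then determine the correction to $b$,
\begin{equation}
\label{Theta}
b(0)=1-iQ^2\Theta+O(\lambda^2)\,,\qquad \Theta=\frac12\int_0^\infty ds\;\Pi(sp)^2\,.
\end{equation}

A gauge-invariant hard vertex evaluates $\psi(iD)\varphi$ at the origin. Commutators of covariant derivatives, explicit field strengths, $\p\Pi$ and $\p b$ are all $O(\lambda^2)$. Using $iQR_1=-Q\,\Pi(0)\cdot\p_p$, the amplitude is $\Omega\psi$ with
\begin{equation}
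\label{Omega}
\Omega=e^{iQR_0}\big(1+iQR_1-iQ^2\Theta\big)+O(\lambda^2)\,.
\end{equation}
For two plane waves of momenta $q_1,q_2$, the last term is $-Q^2\,\Pi_1\cdot\Pi_2/p\cdot(q_1+q_2)$. This is the two-photon term of the multiple soft theorem \cite{LSW,AS}.

Equation \eqref{Omega} holds for any spin. A massive particle of spin $j$ can be described by a field with $2j+1$ components, obeying the same second-order equation with additional terms that contain $F$ \cite{OS}. These terms are at least of order $\lambda^2$. They contribute to $b$ at order $\lambda$ only through their part linear in $QF$, with $iD$ replaced by $p$. They therefore change only the term linear in $Q$ in the bracket of \eqref{Omega}. That term is fixed by one-photon emission to be $iQR_1$.

The dressing that cancels all emissions through subleading order is the inverse of $\Omega$,
\begin{equation}
\label{Wordered}
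W=e^{iQ^2\Theta}\,W_1W_0+O(\lambda^2)\,.
\end{equation}

\paragraph{Conformal basis.} Define photon primaries of dimension $\Delta$ and the corresponding moments of the electric field by
\begin{equation}
\mathcal O_\Delta=\int_0^\infty du\;u^{2-\Delta}\,\p_u^2\cA\,,\qquad \mathcal E_{\Delta,\mu}(p)=\int_0^\infty ds\;s^{2-\Delta}F_{\mu\nu}(sp)\,p^\nu\,.
\end{equation}
Both are analytic for $\mathrm{Re}\,\Delta<3$ and decay rapidly in $\mathrm{Im}\,\Delta$. Substituting $u=-s\,\q\cdot p$ in \eqref{Kirchhoff} gives
\begin{equation}
\mathcal E_{\Delta}(p)=\frac1\pi\int d^2z\;\frac{\bar v\,\mathcal O_\Delta+v\,\bar{\mathcal O}_\Delta}{(-\q\cdot p)^{3-\Delta}}\,,
\end{equation}
where $\bar{\mathcal O}_\Delta$ is built from $\bar\cA$ at the same $\Delta$. The Goldstone fields sit at $\mathcal O_1=\p_zY_0$ and $\mathcal O_2=-\p_z^2Y_1$.

One integration by parts shows that $\int_0^\infty ds\,s^{1-\Delta}\,\Pi(sp)=\mathcal E_\Delta/(2-\Delta)$ for $\mathrm{Re}\,\Delta<2$. Parseval's formula for the Mellin transform then yields
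\begin{equation}
\label{Thetagamma}
\Theta=\Theta_{3/2}\,,\qquad \Theta_\gamma\equiv\frac12\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{d\Delta}{2\pi i}\;\frac{\mathcal E_\Delta\cdot\mathcal E_{3-\Delta}}{(2-\Delta)(\Delta-1)}\,.
\end{equation}

The poles of this integrand encode the ordering of the two dressings. From the definitions, $\mathcal E_2=\Pi(0)$ and $\mathcal E_1=\p R_0/\p p$. The spin term in $R_1$ commutes with functions of $p$, so
\begin{equation}
[R_1,R_0]=i\,\mathcal E_1\cdot\mathcal E_2\,.
\end{equation}
This commutes with $R_0$, and commutators containing two factors of $R_1$ are $O(\lambda^2)$. Combining $W_1W_0$ into a single exponential therefore replaces $\Theta$ by $\Theta-\frac12\mathcal E_1\cdot\mathcal E_2$. The added term is exactly the residue picked up when the contour in \eqref{Thetagamma} crosses $\Delta=2$. Hence
\begin{equation}
\label{complete}
\boxed{\;W=\exp\big[-iQ\,(R_0+R_1)+iQ^2\,\Theta_{5/2}\big]+O(\lambda^2)\,.\;}
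\end{equation}
The exponent terminates at second order in $Q$, and the quadratic term is independent of the spin.

\paragraph{Goldstone fields do not suffice.} One might hope to absorb $\Theta$ by reordering the $W_k$, or by adding products of Goldstone fields. The following example rules this out. Fix $p$, a real vector $e^\mu\neq0$ orthogonal to it, and a real smooth function $\beta\neq0$ with compact support in $(0,\infty)$. Take the data
\begin{equation}
\cA=\beta\Big(\frac{u}{-\q\cdot p}\Big)\,\frac{v\cdot e}{(\q\cdot p)^2}\,.
\end{equation}
They have weights $(1,0)$ and vanish near $u=0$. Every $Y_k$, every $R_k$ and every contact term therefore vanishes. On the other hand, \eqref{Kirchhoff} gives
\begin{equation}
e\cdot\Pi(sp)=-\frac{2\beta'(s)}{\pi}\int d^2z\;\frac{|v\cdot e|^2}{(\q\cdot p)^4}\,,
\end{equation}
which is not identically zero. The vector $\Pi$ is real and orthogonal to the timelike vector $p$, so $\Theta>0$. Thus $W\neq1$ at order $Q^2\lambda$, for smooth data whose Goldstone fields and contact terms coincide with those of the vacuum. No functional of these quantities can equal the subleading dressing beyond first order in the charge.

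\appendix

\section{Construction of the Goldstone fields}
\label{app:goldstone}
The operator $\p_z^{k+1}$ is M\"obius covariant on fields of holomorphic weight $-\frac k2$, which it maps to fields of holomorphic weight $1+\frac k2$ \cite{ET}. It is therefore an elliptic operator between line bundles on the compact sphere. By the Fredholm alternative, $\cA_k$ lies in its image if and only if $\int d^2z\,\cA_kT=0$ for every smooth $T$ of weights $(-\frac k2,1-\frac k2)$ with $\p_z^{k+1}T=0$.

Such a $T$ has the form $\sum_{r=0}^kz^rt_r(\zb)$, with each $t_r$ an entire function of $\zb$. The same must hold in the patch around infinity, so $\zb^{k-2}t_r(-1/\zb)$ is also entire. Hence $t_r$ is a polynomial of degree at most $k-2$. For $k=0,1$ there is no solution, and so no obstruction. For $k\geq2$ the solutions are the polynomials of bidegree $(k,k-2)$, which form a space of dimension $k^2-1$.

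By \eqref{fcomp} the components of $f_{\mu\nu}$ span $1,z,z^2$, while those of $\q$ span $1,z,\zb,z\zb$. The components of $f_{\mu\nu}\q_{\rho_1}\cdots\q_{\rho_{k-2}}$ thus span exactly this space. Differentiating \eqref{Kirchhoff} gives
\begin{equation}
\p_{\rho_1}\cdots\p_{\rho_{k-2}}F^+_{\mu\nu}(0)=\frac{(-1)^k}{\pi}\int d^2z\;\cA_k\;f_{\mu\nu}\,\q_{\rho_1}\cdots\q_{\rho_{k-2}}\,.
\end{equation}
It follows that $\cA_k$ lies in the image of $\p_z^{k+1}$ if and only if $\p^{k-2}F^+(0)=0$.

Now choose any complement of the image, and let $\mathcal C_k$ be the projection of $\cA_k$ onto it. Then $\mathcal C_k$ is linear in $\p^{k-2}F^+(0)$, which proves \eqref{Yk}. A different complement changes $Y_k$ only by contact terms. The same argument applied to weights $(-\frac k2,\frac k2)$ shows that $\p_z^{k+1}$ has no kernel for $k\geq1$, and that its kernel consists of the constants for $k=0$. Given the complement, $Y_k$ is thus unique apart from that constant.

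\section{Matching to emission amplitudes}
\label{app:amplitudes}
Consider a tree amplitude with massive hard legs at generic kinematics. We assume that no hard particle can turn into a different particle of the same mass by emitting a photon. Let one photon be emitted with momentum $q=\omega\q$ and polarisation $\eb$. The only singularities at small $q$ are simple poles at $p_i\cdot q=0$, and the amplitude is linear in $\eb$. Expanding the momentum-conserving delta function along with everything else, the coefficient of $\omega^{k-1}$ takes the form
\begin{equation}
M_k=\sum_i\frac{P_i(z)}{\q\cdot p_i}+P_0(z)\,.
\end{equation}
Here the $P_i$ are polynomials in $z$ of degree at most $k+1$, and $P_0$ has degree at most $k$. By \eqref{division}, $\p_z^{k+1}M_k$ depends only on the value of each $P_i$ at the corresponding root $z_*$.

At that root the amplitude factorises into a three-point amplitude and the non-radiative amplitude at momentum $p+q$. For spin $j$ there are $2j+1$ independent three-point couplings for each photon helicity \cite{AHH}. If the spin states at $p$ and $p+q$ are identified by the pure boost, the general coupling is $Q\,(\eb\cdot p)\,c(-q\cdot a)$ with $c$ a polynomial of degree $2j$ \cite{GOV,CHK}. This defines the moments $c_\ell$.

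By \eqref{root}, $q=\omega v/(\ep\cdot p)$ at the root. The boost that carries $\psi(p+q)$ back to $p$ is then $e^{-iq\cdot x}=e^{-i\omega\sL/\ep\cdot p}$, and \eqref{LS} gives $-q\cdot a=i\omega\sS/(\ep\cdot p)$. For an outgoing leg we obtain
\begin{equation}
P_i(z_*)=Q\,(\eb_*\cdot p)\,\frac1{k!}\Big(\frac{-i}{\ep\cdot p}\Big)^k\sum_{\ell=0}^k\binom k\ell\,c_\ell\,\sL^{k-\ell}(-\sS)^\ell\,\psi\,.
\end{equation}
Incoming legs follow by crossing.

By \eqref{Kirchhoff}, the plane wave $A_\mu=\eb_\mu e^{-iq\cdot X}$ corresponds to the data $\cA=i\pi\omega^{-1}e^{i\omega u}$, concentrated at one point of the sphere. By linearity, the amplitude in a general background at order $\lambda^k$ is
\begin{equation}
\frac{1}{i^{k+1}\pi}\int d^2z\;\cA_k\,M_k\,.
\end{equation}
Gauge invariance makes $M_k$ a globally defined field of weights $(-\frac k2,1-\frac k2)$. We can therefore insert \eqref{Yk}, integrate by parts and use \eqref{division}. The result is $\sum_iiQ_iR^+_{k,i}\,\psi$ up to contact terms, with $R_k^+$ given by \eqref{massive} on each leg. The opposite helicity is treated in the same way. To first order in the charges, the dressings $W_k$ thus remove all one-photon emission at order $k$ except for a term linear in $\p^{k-2}F(0)$, and they remove it completely for $k=0,1$.

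\end{document}
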